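# Unitary Representations of Double Affine Hecke Algebras and the Fourier Transform

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Semisimple ranges. 2. Unitary representations. 3. Rigid modules. 4. Integrality. 5. Fourier transform.

We determine the unitary representations of the double affine Hecke algebras of all reduced root systems. We then use positivity to list the finite-dimensional semisimple representations and to compute the Fourier transform on them.

The starting point is the Main Theorem of Cherednik's paper [C, Section 6]. It concerns modules generated by an $X$-eigenvector. It reduces their semisimplicity to a combinatorial problem and tells when they carry an invariant form, possibly indefinite. We strengthen it in two directions.

*Positive forms.* Let $|q|=|t_\nu|=1$ and $t_\nu\ne1$; roots of unity and unequal parameters are allowed. Theorem 2.1 classifies all irreducible unitary representations in Hilbert spaces. No eigenvector is assumed to exist. The representations turn out to have bounded finite dimension, and there are finitely many of them when $q$ is not a root of unity.

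*Finite-dimensional modules.* Let $q\in\mathbb C^*$ not be a root of unity, and let $t_{\rm sht}=t_{\rm lng}$. Our Main Theorem 5.1 solves the combinatorial problem for finite-dimensional irreducible modules. For such a module the following are equivalent:

- it is $X$-semisimple;
- it is $Y$-semisimple;
- it is the deformation of a *rigid* module of the algebra with $t=1$.

These deformations are unitary near $t=1$ on the unit circle. Rigid modules are built from points of finite order and representations of finite reflection groups satisfying one linear identity. This gives their dimensions and the action of the projective $PSL_2(\mathbb Z)$. So the Fourier transform extends from the perfect representations of [C] to this whole class.

Examples show that neither hypothesis on the parameters can be dropped. At roots of unity our description of the unitary modules remains the polyhedral one of Theorem 2.1.

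*Earlier work.* Semisimple modules of affine Hecke algebras were classified by Ram [R] for equal parameters other than roots of unity. The preparatory Section 1 combines his reduction to rank two with the intertwiners of [C]. For double Hecke algebras of type $A$ see [C, SV, BCMN], and for rank one see [OS]. Geometric classifications of simple modules and of finite-dimensional spherical ones are in [Va, VV].

Barbasch and Ciubotaru [BC] observed that unitarity of our kind forces semisimplicity for graded Hecke algebras. Rigid modules are analogous to the one-$W$-type modules of [BM, Ci], and the name is taken from [BT]. Deformations of a similar kind, for wreath products, are due to Etingof and Montarani [EM].

*Plan of the paper.* Section 2 gives the unitary dual. Section 3 degenerates unitary modules to $t=1$ and solves the degenerate problem by averaging over alcoves. Section 4 proves an integrality theorem, from which Section 5 deduces that semisimplicity implies positivity in the limit.

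## 1. Semisimple ranges

Let $R\subset\mathbb R^n$ be an irreducible reduced root system, with $\nu_\alpha=(\alpha,\alpha)/2$ equal to $1$ on short roots. Fix a lattice $Q\subset B\subset P$ and the least $\tilde m\in\mathbb N$ with $\tilde m(B,B)\subset\mathbb Z$.

An affine root $a=\alpha+\nu_\alpha j\delta$ is a function on $\mathbb R^n$ with gradient $\alpha$, where $\delta$ is the constant $1$. In scalar products an affine function stands for its gradient. The simple roots $\alpha_0,\dots,\alpha_n$ bound the alcove $\mathfrak C$. The group $\hat W=W\ltimes B=\Pi\ltimes\tilde W$ acts on $\Lambda=B\oplus\tilde m^{-1}\mathbb Z\delta$.

Fix nonzero complex numbers $q^{1/2\tilde m}$ and $t_\nu^{1/2}$, and put $\Delta_a=t_a^{1/2}-t_a^{-1/2}$. The algebra $\mathcal H$ of [C, Section 2] is generated by $T_0,\dots,T_n$, the group $\Pi$ and commuting elements $X_f$ ($f\in\Lambda$), multiplicative in $f$, with $X_{j\delta}=q^j$. The relations are the braid relations, the natural action of $\Pi$, and
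$$T_i-T_i^{-1}=\Delta_i,\qquad T_iX_f-X_{s_if}T_i=\Delta_i\,\frac{X_f-X_{s_if}}{1-X_{\alpha_i}}.\tag{1.1}$$

It contains commuting elements $Y_b$ ($b\in B$) and has automorphisms $\tau_\pm$ and $\sigma=\tau_+\tau_-^{-1}\tau_+$, with $\sigma(X_b)=Y_b^{-1}$. The Fourier transform induces $\sigma$. These automorphisms send the generators to words in the generators, their inverses and $q^{\pm1/2\tilde m}$, and the words do not depend on the parameters.

A module is *unitary* if $T_i,\pi,X_f$ are unitary for a positive definite Hermitian form. In Sections 1 and 2 we assume $t_\nu\neq1$.

*Weights.* A weight is a character $x$ of $\Lambda$ with $x(j\delta)=q^j$. Call a root *singular* if $x(a)=1$ and *critical* if $x(a)=t_a^{\pm1}$.

Remove the critical hyperplanes from $\mathbb R^n$, and let $D$ be the component containing $\mathfrak C$. A root *cuts* $D$ if its hyperplane meets $D$. The *walls* are the roots that are positive on $D$ and vanish on a facet. If $D$ is bounded, its walls span $\Lambda\otimes\mathbb Q$. The semisimple range and stabilizer of [C] are
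$$\Upsilon=\{w\in\hat W: w^{-1}\mathfrak C\subset D\},\qquad \Gamma=\{g\in\Upsilon: gx=x\}.$$
We call $x$ *admissible* if the following two conditions hold.

**(A1)** No singular root cuts $D$.

**(A2)** Let $\beta,\gamma$ be walls of the same length whose facets meet in codimension two, with $t_\beta\ne-1$. If $\beta+\gamma$ is proportional to a singular root, then $2\beta+\gamma$ is proportional to a critical root.

The conclusion of (A2) is possible only for $G_2$. Put
$$d_a(z)=\frac{\Delta_a}{1-z},\qquad c_a(z)=t_a^{-1/2}+d_a(z),\qquad \varphi_a(z)=c_a(z)c_a(z^{-1})=\frac{t_a+t_a^{-1}-z-z^{-1}}{2-z-z^{-1}}.$$
Assuming (A1), define operators on $U=\bigoplus_{w\in\Upsilon}\mathbb Cv_w$ by
$$X_fv_w=x(w^{-1}f)v_w,\qquad \pi v_w=v_{\pi w},\qquad T_iv_w=d_i(z)v_w+c_i(z)v_{s_iw},\tag{1.2}$$
where $z=x(w^{-1}\alpha_i)$ and $v_w=0$ for $w\notin\Upsilon$. They commute with the free right action of $\Gamma$. For a representation $\varrho$ of $\Gamma$, set $V(x,\varrho)=U\otimes_\Gamma\varrho$.

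**Lemma 1.1.** *Assume (A1). If $V(x,\varrho)$ is an $\mathcal H$-module for some $\varrho\ne0$, then (A2) holds. Conversely, (A2) makes $U$ an $\mathcal H$-module, provided no root with $t_a=-1$ cuts $D$.*

*Proof.* Only the braid relations are in question. Let $s_is_j$ have finite order $\ell$, and let $F$ be the difference of the two sides of the relation. Replacing $x$ by $wx$, we may consider $F$ on the span of the $v_w$ with $w\in\langle s_i,s_j\rangle$. Let $\Sigma$ be the root system with base $\alpha_i,\alpha_j$. These vectors correspond to $k$ chambers of $\Sigma$, which fill a component $C$ of the complement of the critical lines.

Expand $F$ over galleries of $\ell$ steps. Each step crosses a line, with a factor $c$, or stays, with a factor $d$. We have the following fact.

$(*)$ *If $\Sigma$ has no singular root and the galleries may visit all $2\ell$ chambers, the sum is zero.*

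For generic $x$ this is the functional representation of [C, Section 4], and the general case follows by continuity. A gallery that leaves $C$ and returns is too short to go round the origin. It therefore crosses a wall twice and has the factor $\varphi=0$. So $F=0$ when $\Sigma$ has no singular root.

Otherwise $k\le\ell-2$ and $C$ has two walls $\beta,\gamma$. Extend $x$ from the root lattice of $\Sigma$ to its weight lattice. Moving $X_f$ through $F$ by (1.1) gives $FX_f=X_{w_0f}F$, with $w_0$ longest in $W(\Sigma)$. Indeed, the terms of length less than $\ell$ cancel, because they cancel in the affine Hecke algebra. Hence $F=0$ unless some $g\in W(\Sigma)$ fixes $x$ and maps $C$ to $-C$.

If $t_\beta=-1$, the proviso makes the generators $T$ of that root length equal to one scalar, and $F=0$. Let $t_\beta\ne-1$. Then $g\beta\ne-\beta$, so $g$ is the reflection in a singular root $a=\epsilon(\beta+\gamma)$, $\epsilon>0$. In this case $\ell-k$ is even, and $F$ sends the vector of the first chamber of $C$ to a multiple of that of the last. There are two possibilities.

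a) $\ell-k=2$. Here $2\beta+\gamma$ is not proportional to a root. Exactly two galleries from the first chamber to the last leave $C$, one on each side of the relation. They exit through $\beta$ or $\gamma$, stay at the line of $a$, and return. Perturb $x(\beta)$ while keeping $x(\gamma)$, apply $(*)$, and pass to the limit. The entry of $F$ is
$$\pm\frac{\Delta_a}{\epsilon}\cdot\frac{t_\beta+1}{t_\beta-1}\cdot\prod c\ \neq\ 0,\tag{1.3}$$
where the product is over the lines inside $C$.

b) $\ell=6$, $k=2$. We may assume $x(\beta)=t_\beta^{-1}$. Let $r$ be the root positively proportional to $2\beta+\gamma$, and put $y=x(r)$. Let $z$ be the value of $x$ on the other simple root of the chamber adjacent to $\beta$. Then $z=y^{-2}$, and $t_\beta^{-1}$ equals $y$ or $y^3$ according as $\beta$ is short or long. The matrix $T_iT_j$ has determinant $1$ and trace
$$\Delta_r\,\frac{t_\beta^{1/2}+t_\beta^{-1/2}z}{1-z}.$$
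In both cases the square of the trace is $1-\varphi_r(y)$. By Cayley–Hamilton,
$$F=\pm\varphi_r(y)\,[T_i,T_j].\tag{1.4}$$
The commutator is nonzero, so $F=0$ exactly when $r$ is critical. ∎

**Lemma 1.2.** *Let $V$ be an irreducible $X$-semisimple module with a weight $x$. Suppose that $V$ is unitary or that $q$ is not a root of unity. Then $x$ is admissible and $V\cong V(x,\varrho)$ with $\varrho$ irreducible.*

*Proof.* If $X_{\alpha_i}v=v$, then (1.1) gives $(1-X_{\alpha_i}^{-1})T_iv=-2\Delta_iv$. Semisimplicity forces $v=0$. So the intertwiners $\Phi_i=T_i-d_i(X_{\alpha_i})$ are defined on $V$, and
$$\Phi_iX_f=X_{s_if}\Phi_i,\qquad\Phi_i^2=\varphi_i(X_{\alpha_i}).$$
They satisfy the braid relations. On a weight space where $\Sigma$ has no singular root, this follows from $(*)$ by expanding $T=d+\Phi$. On any other weight space both products pass through a weight with a singular simple root, so both vanish.

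We claim that $\Phi_i=0$ on the weight spaces where $\varphi_i=0$. In the unitary case this holds because $\Phi_i$ is self-adjoint.

In the other case the stabilizer $G$ of $x$ in $\hat W$ is finite. The operators $\Phi_g$ ($g\in G$) span an algebra acting irreducibly on the weight space $V_x$. On $V_x$, any word in the $\Phi_i$ and $\pi$ is a multiple of a reduced word, and it is zero if its gallery crosses a critical hyperplane twice. Let $n(g)$ be the number of critical hyperplanes between $\mathfrak C$ and $g^{-1}\mathfrak C$. Then $\Phi_g\Phi_{g'}=0$ unless $n(gg')=n(g)+n(g')$. So the $\Phi_g$ with $n(g)>0$ span a nilpotent ideal, which must be zero.

If $\alpha_i$ is critical, the submodule generated by $\Phi_iV_x$ therefore misses $V_x$, and so is zero. The same argument applies to every weight, which proves the claim.

On the remaining weight spaces the operators $S_i=\Phi_i\,c_i(X_{\alpha_i})^{-1}$ are invertible. Thus $wx$ is a weight for all $w\in\Upsilon$, which gives (A1). Since $D$ is convex, two galleries in $D$ with the same ends differ by backtracks and by braid moves around interior faces. So $S_w$ is well defined on $V_x$ for $w\in\Upsilon$. It defines a representation $\varrho$ of $\Gamma$, and $v_w\otimes v\mapsto S_wv$ is the required isomorphism. Lemma 1.1 gives (A2). ∎

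The operators $S_w$ also show that $V(x,\varrho)$ is irreducible when $\varrho$ is. The module determines the pair $(x,\varrho)$ up to conjugation by $\Upsilon$.

*Positivity.* Let $|q|=|t_\nu|=1$. Call $x$ *positive* if $|x|=1$ and
$$\operatorname{Re}x(a)<\operatorname{Re}t_a\quad\text{for every root }a\text{ cutting }D.\tag{1.5}$$
This means $\varphi_a(x(a))>0$. It implies (A1) and the proviso of Lemma 1.1.

Let $\mu(w)=\prod c_a(x(a)^{-1})/c_a(x(a))$, the product being over the positive roots $a$ with $wa<0$. This is the function $\mu_\bullet$ of [C]. Each factor equals $\varphi/c^2$ with $c$ real.

A form making $X$ and $\Pi$ unitary is invariant exactly when the $\Phi_i$ are self-adjoint, that is, when $\|v_w\otimes v\|^2=\mu(w)\|v\|^2$. Hence *the module $V(x,\varrho)$ is unitary if and only if $x$ is positive and $\mu^{-1/2}\varrho$ is unitary.* For finite $\Gamma$ the second condition is automatic.

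## 2. Unitary representations

**Theorem 2.1.** *Let $|q|=|t_\nu|=1$ and $t_\nu\ne1$.*

*i) The irreducible unitary representations of $\mathcal H$ in Hilbert spaces are exactly the modules $V(x,\mu^{1/2}\varrho)$, where $x$ is a positive weight satisfying (A2) and $\varrho$ is an irreducible unitary representation of $\Gamma$. Their dimensions are finite and bounded in terms of $R,B,q,t$.*

*ii) There are finitely many of them, unless for every $\nu$ the number $q^\nu$ has a finite order $N_\nu$ and $|\arg t_\nu|<\pi/N_\nu$.*

*Proof.* Suppose first that the condition in ii) fails for some $\nu$. Then there is $L$ such that any $L$ consecutive terms of a progression $zq^{\nu j}$, $|z|=1$, meet the arc $\operatorname{Re}z\ge\operatorname{Re}t_\nu$. For positive $x$, fewer than $L$ parallel hyperplanes of this root length cut $D$.

The roots of one length span $\mathbb R^n$, so $D$ lies in a fixed bounded set. There are finitely many such $D$. Each allows finitely many $x$, because its walls span $\Lambda\otimes\mathbb Q$, and $\Gamma$ is finite. Thus i) implies ii).

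If the condition in ii) holds, then $\hat W$ acts on the weights through a finite group. In either case the classes $[x]=\Upsilon x$ of positive weights have bounded size.

Now take an irreducible unitary representation. Let $\mathcal S$ be the joint spectrum of the $X_f$, a closed subset of the compact torus of unitary weights. By (1.1), the element $\Psi_i=(1-X_{\alpha_i})T_i-\Delta_i$ satisfies
$$\Psi_i\Psi_i^*=t_i+t_i^{-1}-X_{\alpha_i}-X_{\alpha_i}^{-1}.$$
Therefore $\operatorname{Re}x(\alpha_i)\le\operatorname{Re}t_i$ on $\mathcal S$. In particular $1-X_{\alpha_i}$ is invertible, and $\Phi_i$ is a bounded self-adjoint operator. It satisfies $\Phi_i\,g(X)=(s_ig)(X)\,\Phi_i$ for every bounded Borel function $g$ on the torus.

If $x\in\mathcal S$ and $\alpha_i$ is not critical, then $\Phi_i$ is injective on the spectral subspace of a neighbourhood of $x$. So $s_ix\in\mathcal S$. It follows that $[x]\subset\mathcal S$ and that every $x\in\mathcal S$ is positive.

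For a continuous real function $g$, let $\tilde g(x)=\sup_{x'\in[x]}g(x')$. This is a Borel function, and $\tilde g-s_i\tilde g$ is supported where $\varphi_i=0$. The operator $\Phi_i$ kills the corresponding spectral subspace. Hence $\tilde g(X)$ commutes with $\mathcal H$ and is a scalar.

Countably many functions $\tilde g$ separate the finite classes. So the spectral measure is concentrated on one class, and the space is a finite orthogonal sum of weight spaces. The proof of Lemma 1.2 identifies it with $V(x,\mu^{1/2}\varrho)$, where $\varrho$ is irreducible and unitary. Finally, $\Gamma$ has an abelian normal subgroup of index at most $|W|$, so $\dim\varrho\le|W|$. The converse was proved in Section 1. ∎

## 3. Rigid modules

Write $\mathbf e(z)=\exp(2\pi iz)$. Fix a root of unity $\zeta^{1/2\tilde m}$ and nonzero real numbers $\kappa,\theta_\nu$. For $u\in\mathbb C$, let $\mathcal H_u$ be the algebra with
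$$q^{1/2\tilde m}=\zeta^{1/2\tilde m}\,\mathbf e(\kappa u/2\tilde m),\qquad t_\nu^{1/2}=\mathbf e(\theta_\nu u/2).$$
The algebra $\mathcal H_0$ is generated by $\hat W$ and the $X_f$, and $Y_b$ is the translation by $b$. Thus $\mathcal H_0=W\ltimes\mathcal A$, where $\mathcal A$ is the quantum torus generated by the $X_b$ and $Y_b$.

Let $M$ be a finite-dimensional unitary $\mathcal H_0$-module. Denote by $\mathbf 1_a$ the orthogonal projection onto the fixed vectors of $X_a$. The operator $r_a=s_a\mathbf 1_a$ is Hermitian and commutes with $X$. Let $\bar r_\alpha$ be the mean value of $r_{\alpha+\nu_\alpha j\delta}$ over $j\in\mathbb Z$; it is computed below. We call $M$ *rigid* if
$$\sum_{\alpha\in R_+}\theta_\alpha(\alpha^\vee,y)(\alpha^\vee,y')\,\bar r_\alpha=-\kappa\,(y,y')\qquad\text{for all }y,y'\in\mathbb R^n.\tag{3.1}$$

*Explicit description.* The center of $\mathcal A$ is generated by the $X_b,Y_b$ with $b\in B_\zeta=\{b\in B:\zeta^{(b,B)}=1\}$. Each central character $p$ belongs to a unique irreducible $\mathcal A$-module $L_p$, of dimension $[B:B_\zeta]$. By Clifford theory the irreducible $\mathcal H_0$-modules are
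$$M(p,E)=\operatorname{Ind}_{W_p\ltimes\mathcal A}^{\mathcal H_0}(L_p\otimes E),\qquad \dim M(p,E)=[B:B_\zeta]\,[W:W_p]\dim E.\tag{3.2}$$
Here $E$ is an irreducible projective representation of the stabilizer $W_p$, with the cocycle opposite to that of $L_p$. The pairs $(p,E)$ are taken up to $W$-conjugacy.

Let $e_\alpha$ be the order of $\zeta^{\nu_\alpha}$, and put
$$R_p=\{\alpha\in R:\ p(X_\alpha^{e_\alpha})=p(Y_\alpha^{e_\alpha})=1\}.$$
If $X_\alpha^{e_\alpha}\ne1$, all projections $\mathbf 1_a$ with gradient $\alpha$ vanish. Increasing $j$ by $e_\alpha$ multiplies $r_a$ by $Y_\alpha^{\pm e_\alpha}$. So on $L_p\otimes E$ we have $\bar r_\alpha=0$ for $\alpha\notin R_p$, and
$$\bar r_\alpha=\frac{\tilde s_\alpha}{e_\alpha},\qquad\tilde s_\alpha=\sum_{j=1}^{e_\alpha}r_{\alpha+\nu_\alpha j\delta}\qquad(\alpha\in R_p).$$

The operator $\tilde s_\alpha$ is an involution commuting with $\mathcal A$. Hence $s_\alpha\in W_p$, the set $R_p$ is a root system, and $\tilde s_\alpha$ acts on $E$. These involutions define a linear representation of $W(R_p)$. Indeed, on a space of $X$-weight $x_0$, lift a base of $R_p$ to roots $a$ with $x_0(a)=1$. Their reflections generate a copy of $W(R_p)$, whose reflections act as the $\tilde s_\alpha$.

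Thus $M(p,E)$ is rigid exactly when
$$\sum_{\alpha\in R_p\cap R_+}\frac{\theta_\alpha}{e_\alpha}(\alpha^\vee,y)(\alpha^\vee,y')\,\tilde s_\alpha=-\kappa\,(y,y')\quad\text{on }E.\tag{3.3}$$
This identity forces $R_p$ to have rank $n$. So $p$ has finite order, $X$ and $\hat W$ act through a finite group, and unitarity is automatic. There are finitely many irreducible rigid modules.

*Degeneration.* A *degenerate module* is a finite-dimensional $X$-semisimple $\mathcal H_0$-module with operators $\xi_f$, linear in the affine function $f$. They must commute with each other and with $X$, and satisfy
$$\xi_\delta=\kappa,\qquad\pi\xi_f\pi^{-1}=\xi_{\pi f},\qquad s_i\,\xi_{s_if}\,s_i=\xi_f+\theta_i(f,\alpha_i^\vee)\,r_{\alpha_i}.\tag{3.4}$$
It is called unitary if $\hat W,X$ are unitary and the $\xi_f$ are Hermitian.

A *degenerate weight* is a pair $(x_0,\lambda)$, where $x_0$ is a weight of $\mathcal H_0$ and $\lambda:\Lambda\to\mathbb R$ is linear with $\lambda(\delta)=\kappa$. A root is singular if $(x_0(a),\lambda(a))=(1,0)$, and critical if $(x_0(a),\lambda(a))=(1,\pm\theta_a)$. This defines $D$, $\Upsilon$, $\Gamma$ and admissibility.

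Put $x_u=x_0\,\mathbf e(u\lambda)$. For bounded $D$ satisfying (A1), the formulas (1.2) have a limit as $u\to0$. In the limit $c=1+d$, where $d=-\theta_a/\lambda(a)$ if $x_0(a)=1$ and $d=0$ otherwise. Adding $\xi_fv_w=\lambda(w^{-1}f)v_w$, we obtain $V(x_0,\lambda,\varrho)$.

Section 1 carries over as follows.

- Lemma 1.1 holds, since (1.3) and (1.4) have nonzero limits when (A2) fails.
- The unitary case of Lemma 1.2 holds with the same proof, using $\Phi_i=s_i+\theta_i\xi_{\alpha_i}^{-1}\mathbf 1_{\alpha_i}$. The region $D$ is bounded, because $\kappa\neq0$ makes the stabilizer of $\lambda$ finite.
- The module $V(x_0,\lambda,\varrho)$ is unitary exactly when
$$|\lambda(a)|>|\theta_a|\quad\text{for all }a\text{ cutting }D\text{ with }x_0(a)=1.\tag{3.5}$$

**Proposition 3.1.** *Forgetting $\xi$ is an equivalence between unitary degenerate modules and rigid modules.*

*Proof.* Take a unitary degenerate module. For $y\in w\mathfrak C$ put $\xi_f(y)=w\,\xi_{w^{-1}f}\,w^{-1}$. This function is equivariant:
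$$\xi_{wf}(wy)=w\,\xi_f(y)\,w^{-1}.$$
By (3.4), it jumps by $-\theta_a(f,a^\vee)r_a$ when $y$ crosses the hyperplane of $a$ towards $a>0$. For $b\in B$, equivariance gives
$$\xi_f(y+Nb)=Y_b^N\,\xi_f(y)\,Y_b^{-N}+N\kappa(f,b).$$
The first term is bounded. The segment from $y$ to $y+Nb$ crosses $N|(b,\alpha^\vee)|$ hyperplanes with gradient $\alpha$. Summing the jumps, dividing by $N$ and letting $N\to\infty$, we get (3.1).

Now consider any rigid module. Its operators $r_a$ are periodic in $j$. Let $G_\alpha(y)$ be the unique periodic function of $(\alpha^\vee,y)$ with mean zero, slope $\bar r_\alpha$, and jump $-r_a$ at each root $a$ with gradient $\alpha$. Set
$$\xi^0_f(y)=\kappa f(y)+\sum_{\alpha\in R_+}\theta_\alpha(f,\alpha^\vee)\,G_\alpha(y).\tag{3.6}$$
By (3.1) this function is constant on alcoves. It is Hermitian and equivariant, commutes with $X$, and has the jumps described above.

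For $\alpha\ne\pm\beta$ the product $G_\alpha G_\beta$ has mean zero over a period torus, since the factors depend on independent coordinates. The terms with $\alpha=\beta$ drop out of a commutator. So for any constant operators $\eta_f$,
$$\text{the mean of }\ [\xi^0_f(y)+\eta_f,\ \xi_g^0(y)+\eta_g]\ \text{ is }\ [\eta_f,\eta_g].\tag{3.7}$$

*Uniqueness.* Given $\xi$, the difference $\eta_f=\xi_f(y)-\xi_f^0(y)$ is constant and depends only on the gradient of $f$. It is Hermitian and equivariant, and commutes with $X$. By (3.7) the $\eta_f$ commute with each other.

Let $v$ be a unit eigenvector, with $\eta_fv=(f,z)v$ and $z\in\mathbb R^n$. Then $\bar r_\alpha v$ belongs to the eigenvalue $s_\alpha z$, so it is orthogonal to $v$ unless $(\alpha,z)=0$. Taking $y=y'=z$ in (3.1) gives $\kappa(z,z)=0$. Thus $\eta=0$.

*Existence.* The relations (3.4) for $\xi^0$ follow from equivariance and the jumps, so only commutativity remains. Across the hyperplane of $a$, the jump of $[\xi^0_f,\xi^0_g]$ is an alternating form in the gradients of $f$ and $g$.

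If $(f,a)=0$, then $\xi^0_f$ does not jump. By equivariance it commutes with $s_a$, and hence with $r_a$. So the form vanishes whenever $f\perp a$, and is therefore zero. The commutator is thus constant, and it is zero by (3.7).

Formula (3.6) expresses $\xi$ through $\mathcal H_0$, so the homomorphisms also agree. ∎

*Deformation.* An irreducible rigid module now has the form $M=V(x_0,\lambda,\varrho)$. Define $M_u=V(x_u,\varrho)$ by (1.2), keeping the same $D$. For small real $u$ this is an irreducible unitary $\mathcal H_u$-module, by (3.5) and Lemma 1.1. The matrices are meromorphic in $u\in\mathbb C$, and $M_0=M$.

**Lemma 3.2.** *Let $K=\sum_\nu\mathbb Q\theta_\nu$. Suppose that $\kappa\in K$, $u\neq0$ and $uK\cap\mathbb Q=0$. Then $V(x_0,\lambda,\varrho)\mapsto V(x_u,\varrho)$, with $(x_0,\lambda)$ admissible, $D$ bounded and $\varrho$ irreducible, is a bijection onto the finite-dimensional irreducible $X$-semisimple $\mathcal H_u$-modules.*

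*Proof.* Neither $q$ nor any $t_\nu$ is a root of unity. By Lemmas 1.1 and 1.2, the modules in question are the $V(x,\varrho)$ with $x$ admissible and $D$ bounded.

Since the walls span, every value of $x$ has a power in the group generated by the $t_\nu$. Such a number is uniquely $z\,\mathbf e(ul)$ with $z$ a root of unity and $l\in K$. This gives $x=x_u$. Conversely, a degenerate weight with bounded $D$ has $x_0$ of finite order and $\lambda$ with values in $K$, again because the walls span. By uniqueness, $x_u$ and $(x_0,\lambda)$ have the same singular roots, critical roots and stabilizer. ∎

The substitution $t_\nu^{1/2}\mapsto-t_\nu^{-1/2}$ does not change $\mathcal H$. So for $|t_\nu|=1$ we may take $t_\nu^{1/2}=\mathbf e(\theta_\nu/2)$ with $0<|\theta_\nu|\le1/2$.

**Theorem 3.3.** *In this normalization, let $|q|=1$, let $q$ not be a root of unity, and assume $1\notin K$. Unitary representations exist only if $\mathcal H=\mathcal H_1$ for some $\zeta$ and some $\kappa\in K$. The irreducible ones are then exactly those modules $M(p,E)_1$, with $(p,E)$ satisfying (3.3), whose weight satisfies (1.5).*

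*Proof.* By Theorem 2.1 an irreducible unitary module is finite-dimensional, with $D$ bounded. So a power of $q$ is a monomial in the $t_\nu$, which gives $\zeta$ and $\kappa\ne0$. Apply Lemma 3.2 with $u=1$.

If $a$ cuts $D$ and $x_0(a)=1$, then (1.5) reads $\cos2\pi\lambda(a)<\cos2\pi\theta_a$. This implies (3.5), and Proposition 3.1 applies. ∎

For equal parameters the assumption $1\notin K$ is no restriction, since a relation between $q$ and $t$ prevents $t$ from being a root of unity.

## 4. Integrality

From now on $\theta_\nu=1$. We want to show that (3.5) is automatic. The induction involves both the twisted systems $\{\alpha+\nu_\alpha j\delta\}$ and the untwisted systems $\{\alpha+j\delta\}$.

Let $S$ be a system of either kind, with gradient system $R$. A point is *special* if a root with any given gradient vanishes there. Let $\rho^\vee$ be the half-sum of the positive coroots and $h$ the Coxeter number.

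Let $\mathcal H(S)$ be the algebra with one parameter $t$ generated by $T_0,\dots,T_n$ and $X_f$, $f\in P\oplus\mathbb Z\delta$. Let $S'=S$ in the twisted case, and let $S'$ be the untwisted system of $R^\vee$ otherwise. Let $\mathcal H'$ be the algebra of $S'$ with Weyl group $W\ltimes P$, whose $X$-lattice is the root lattice of $S'$. Section 1 applies verbatim to both algebras.

We use the duality theorem [M, (3.5.1), (4.7.6)], restricted to these lattices. It provides an anti-isomorphism $\mathcal H(S)\to\mathcal H'$ that fixes $q,t,T_1,\dots,T_n$ and sends $X_b\mapsto Y_b^{-1}$ and $Y_b\mapsto X_b^{-1}$.

**Proposition 4.1.** *Let $(x_0,\lambda)$ be an admissible degenerate weight for $S$, with $D$ bounded, $x_0(\delta)=1$ and $\kappa\in\mathbb Z\setminus\{0\}$.*

*i) $\lambda(a)\in\mathbb Z$ for all $a\in S$.*

*ii) If $x_0=1$ on $S$, then $\lambda(f)\equiv(f,\rho^\vee)\pmod{\mathbb Z}$ for every affine function $f$ that has gradient in $P$ and vanishes at a special point.*

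*Proof.* We use induction on $|R|$, for both kinds of systems together.

i) Let $\chi=x_0$ if this character is nontrivial on $S$, and $\chi=\mathbf e(\lambda)$ otherwise. We may assume $\chi\ne1$. Since $\chi(\delta)=1$, it is a character of $Q$. It is trivial on the walls, so $R_0=\{\alpha:\chi(\alpha)=1\}$ is a proper subsystem of rank $n$.

By Borel–de Siebenthal, a base of $R_0$ is obtained from an extended base of $R$ by deleting one root $\alpha_j$. Let $n_j$ be its coefficient in the highest root.

Over each component of $R_0$ the affine roots form, after rescaling, a smaller system of one of our two kinds, on which $x_0=1$. These systems contain all critical and singular roots. So $D$ is a product of bounded admissible regions, and the proposition applies to each factor.

Hence $\lambda$ is integral on $R_0$. Decomposing $\alpha_j$ into weights of the components gives
$$\lambda(\alpha_j)\equiv(\alpha_j,\rho^\vee_{R_0})=1-h/n_j\pmod{\mathbb Z}.$$
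This proves i) when $n_j$ divides $h$. By the tables of root systems the only other cases are
$$2A_3+A_1\subset E_7,\qquad A_7+A_1\subset E_8,\qquad D_5+A_3\subset E_8.$$

We show that they do not occur. The weight of each component is integral, so it satisfies (3.5) and gives a rigid module, with $B=Q$ and $\zeta=1$.

For a component $A_{r-1}$, part ii) at different special points gives $r\mid\kappa$. On the other hand (3.1) and $\|\bar r_\alpha\|\le1$ give $|\kappa|\le r$. So $|\kappa|=r$. This excludes the first two cases and leaves $D_5$ with $|\kappa|=4$.

For $D_5$ the system $R_p$ is $A_3+2A_1$ or $D_5$. In the first case (3.3) gives $|\kappa|=2$. In the second the translations act trivially, so $G_\alpha(y)\to-s_\alpha/2$ as $y\to0$ in $\mathfrak C$.

Let $\omega$ be a half-spin fundamental weight, so that $(\omega,\alpha)\in\{0,1\}$ on $R_+$. By (3.6) and (3.1),
$$\xi_\omega=-\frac12\sum_{\alpha>0}(\omega,\alpha)^2s_\alpha=\frac\kappa2(\omega,\omega)=\pm\frac52.$$
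But $(\omega,\rho^\vee)=5$, which contradicts ii) for $D_5$.

ii) Moving the special point by a translation in $\tilde W$ changes $\lambda(f)$ by a multiple of $\kappa$. So we may assume that it is a vertex of $\mathfrak C$, take it as the origin, and write $f=b\in P$.

Consider the $\mathcal H(S)$-modules $V_u=V(\mathbf e(u\lambda),1)$, with $q=\mathbf e(\kappa u)$ and $t^{1/2}=\mathbf e(u/2)$. By i), every root cutting $D$ has $|\lambda(a)|\ge2$. So $V_u$ is irreducible and unitary for small real $u\ne0$.

Duality makes the dual space an irreducible unitary $\mathcal H'$-module. For irrational $u$ this module is $V(x_0'\,\mathbf e(u\lambda'),\varrho')$, by Lemma 1.2 and the argument of Lemma 3.2. Here $x_0'(\delta)=1$, $\lambda'(\delta)=\kappa$, and the region is bounded.

There are only countably many such data, so one triple $(x_0',\lambda',\varrho')$ serves for uncountably many $u$. We obtain an identity of meromorphic functions of $u$:
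$$\sum_{w\in\Upsilon/\Gamma}\mathbf e\bigl(u\lambda(w^{-1}b)\bigr)=\operatorname{Tr}\Bigl(Y_b^{-1}\ \Big|\ V\bigl(x'_0\,\mathbf e(u\lambda'),\varrho'\bigr)\Bigr).$$

By i) for $S'$, the form $\lambda'$ is integral on the whole $X$-lattice of $\mathcal H'$. So on the right, the shift $u\mapsto u+1$ keeps the weights and changes only the sign of $t^{1/2}$. In (1.2) this negates every $T_i$ and fixes $\Pi$.

The length of the translation $b$ has the parity of $2(b,\rho^\vee)$. So the trace is multiplied by $\mathbf e((b,\rho^\vee))$. Comparing the coefficients of $\mathbf e(u\lambda(b))$ on the left proves ii). ∎

## 5. Fourier transform

**Main Theorem.** Let $t_{\rm sht}=t_{\rm lng}=t\neq1$, and let $q\in\mathbb C^*$ not be a root of unity. A finite-dimensional irreducible $X$-semisimple module has bounded $D$, so it can exist only if
$$q^et^m=1\qquad\text{for some integers }e>0,\ m\neq0.\tag{5.1}$$
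Twisting by $\sigma$, we see that the same holds for $Y$. Assume (5.1), with $e$ minimal.

Write $t=\mathbf e(u_0)$ and $\zeta=q\,\mathbf e(mu_0/e)=\mathbf e(l/e)$. Minimality gives $\gcd(l,m,e)=1$. Adding an integer $j$ to $u_0$ adds $jm$ to $l$, so we can arrange that $\zeta$ has order exactly $e$.

If $t^{1/2}=-\mathbf e(u_0/2)$, replace $(t^{1/2},u_0,m)$ by $(-t^{-1/2},-u_0,-m)$. Then $\mathcal H=\mathcal H_{u_0}$ in the family with $\theta_\nu=1$ and $\kappa=-m/e$, and $u_0\notin\mathbb Q$.

**Theorem 5.1.** *i) The finite-dimensional irreducible $X$-semisimple $\mathcal H$-modules are exactly the modules $M(p,E)_{u_0}$. Each occurs once as $(p,E)$ runs over the $W$-classes of pairs satisfying (3.3). Their dimensions are given by (3.2). Each lies in the family $M(p,E)_u$, which is irreducible and unitary for small real $u$.*

*ii) For every $\gamma$ in the group generated by $\tau_\pm$ and every irreducible rigid $M$, the twist $M^\gamma$ is rigid and $(M_{u_0})^\gamma\cong(M^\gamma)_{u_0}$.*

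*iii) A finite-dimensional irreducible $\mathcal H$-module is $X$-semisimple if and only if it is $Y$-semisimple.*

*Proof.* i) By Lemma 3.2 and Proposition 3.1, it suffices to check (3.5) for every admissible $(x_0,\lambda)$ with bounded $D$.

Let $S_0=\{a:x_0(a)=1\}$. It contains all singular and critical roots, in particular the walls. Lift a base of its gradient system to $S_0$, and move the origin to the common zero of the lifts. Since $x_0(\delta)$ has order $e$, the roots of $S_0$ become $\alpha+\operatorname{lcm}(e,\nu_\alpha)j\delta$.

So each component of $S_0$ is a rescaled twisted or untwisted system. Its period is a multiple of $e\delta$, and $\lambda(e\delta)=-m$ is an integer. The region $D$ is the product of the regions of the components.

By Proposition 4.1, $\lambda$ is integral on $S_0$. A root of $S_0$ cutting $D$ is neither singular nor critical, so $|\lambda(a)|\ge2$. This proves i), and the argument applies to any $u\notin\mathbb Q$ in place of $u_0$.

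ii) For small real irrational $u$, the module $(M_u)^\gamma$ is irreducible and unitary, hence $X$-semisimple. By i) it equals $M'_u$ for an irreducible rigid $M'$. One $M'$ occurs for uncountably many $u$.

The trace of any word in the generators is meromorphic in $u$. It is regular at $u=0$ and at every $u\notin\mathbb Q$. So $(M_u)^\gamma$ and $M'_u$ have the same character at all these points, where both are irreducible. The point $u=0$ gives $M'\cong M^\gamma$, and $u=u_0$ gives the claim.

iii) A module is $Y$-semisimple exactly when its twist by $\sigma$ is $X$-semisimple. Apply ii) to $\sigma^{\pm1}$. ∎

For instance, if $\zeta^{1/2\tilde m}=1$, then $p=(p_X,p_Y)$ is a pair of characters of $B$ and $E$ is an ordinary representation of $W_p$. The Fourier transform is $(p_X,p_Y,E)\mapsto(p_Y^{-1},p_X,E)$.

**Main examples.** Condition (3.3) says that a Hermitian operator on $E\otimes\mathbb C^n$ is scalar. As in [BM, Ci], this is decided by the traces of the operator and of its square, hence by the character table.

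Let $R$ be simply laced. Then (3.3) becomes
$$\sum_{\alpha\in R_p\cap R_+}(\alpha,y)(\alpha,y')\,\tilde s_\alpha=m\,(y,y').$$
It requires $R_p$ to have rank $n$ and imposes a condition on each component. Let $h$ be the Coxeter number of a component. Let $\chi$ be the character of an irreducible constituent of $E$ for its Weyl group, normalized by $\chi(1)=1$. The two traces give
$$h\,\chi(s_\alpha)=m,\qquad h\bigl(2+(h-2)\chi(s_\alpha s_\beta)\bigr)=m^2,\qquad\text{where }(\alpha,\beta)=-1.$$

In the classical types one can simply take coordinate vectors for $y,y'$.

- For $A_{r-1}$ the solutions are the trivial and sign characters, with $m=\pm r$.
- For $D_r$ they are the representations of the quotient $S_r$ with a rectangular diagram. With $k$ columns and $l$ rows, $m=2(k-l)$.

For $B=Q$, $m=h$ and $\gcd(e,h)=1$, the case $R_p=R$ gives the dimension $e^n$ of the perfect representations in [C, Section 8]. For $E_8$ and $qt^9=1$, the case $R_p=A_8$ gives four modules of dimension $1920$. They are indexed by the nonzero points of $(\mathbb Z/3)^2$ up to sign.

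*Necessity of the hypotheses.* Take $R=A_1$, $B=Q$, $q=1$ and generic $x$. Then $\Gamma\cong\mathbb Z$, and $V(x,\varrho)$ is two-dimensional for a character $\varrho\in\mathbb C^*$. The operator $Y_\alpha=T_0T_1$ has determinant $1$, and its trace is a nonconstant Laurent polynomial in $\varrho$. So it has the eigenvalue $1$ for some $\varrho$. By the first step in the proof of Lemma 1.2, applied to the twist by $\sigma$, that module is not $Y$-semisimple.

Next take $R=G_2$, with $\alpha_2$ long and $\delta=\alpha_0+2\alpha_1+\alpha_2$. Let $q$ be generic, $t_{\rm lng}=q^{-1}$ and $t_{\rm sht}=-1$. Put $x(\alpha_0)=x(\alpha_1)=\mathbf e(1/3)$ and $x(\alpha_2)=q$.

Then $V(x,1)$ is two-dimensional, with $T_0=T_1$ and $T_2$ scalar, so the braid relations hold. It is irreducible and $X$-semisimple. For the highest short root $\vartheta$,
$$Y_\vartheta=T_0T_1T_2T_1T_2T_1=t_{\rm lng}T_1^4.$$
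This operator is not semisimple, because $T_1$ is a nontrivial Jordan block. Thus part iii) can fail both at roots of unity and for unequal parameters.

## References

[BC] D. Barbasch and D. Ciubotaru, *Ladder representations of $GL(n,\mathbb Q_p)$*, arXiv:1409.1367.

[BM] D. Barbasch and A. Moy, *Classification of one $K$-type representations*, Trans. Amer. Math. Soc. 351 (1999).

[BT] G. Bellamy and U. Thiel, *Cuspidal Calogero–Moser and Lusztig families for Coxeter groups*, J. Algebra 462 (2016).

[BCMN] L. Bittmann, A. Chandler, A. Mellit and C. Novarini, *Type $A$ DAHA and doubly periodic tableaux*, arXiv:2110.03258.

[C] I. Cherednik, *Double affine Hecke algebras and difference Fourier transforms*, Invent. Math. 152 (2003), arXiv:math/0110024.

[Ci] D. Ciubotaru, *One-$W$-type modules for rational Cherednik algebra and cuspidal two-sided cells*, arXiv:1503.07890.

[EM] P. Etingof and S. Montarani, *Finite dimensional representations of symplectic reflection algebras associated to wreath products*, arXiv:math/0403250.

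[M] I. G. Macdonald, *Affine Hecke algebras and orthogonal polynomials*, Cambridge University Press (2003).

[OS] A. Oblomkov and E. Stoica, *Finite dimensional representations of double affine Hecke algebra of rank 1*, arXiv:math/0409256.

[R] A. Ram, *Affine Hecke algebras and generalized standard Young tableaux*, J. Algebra 260 (2003), arXiv:math/0401329.

[SV] T. Suzuki and M. Vazirani, *Tableaux on periodic skew diagrams and irreducible representations of the double affine Hecke algebra of type $A$*, arXiv:math/0406617.

[VV] M. Varagnolo and E. Vasserot, *Finite dimensional representations of DAHA and affine Springer fibers: the spherical case*, arXiv:0705.2691.

[Va] E. Vasserot, *Induced and simple modules of double affine Hecke algebras*, arXiv:math/0207127.
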